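\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\To}{\longrightarrow}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
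\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}{Hypothesis}
\newtheorem*{main*}{Main result}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Empirical spectral measures of quantum graphs]{A short proof of the convergence of empirical spectral measures of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anantharaman, Ingremeau, Sabri and Winn proved that Benjamini-Schramm convergence of quantum graphs with uniformly bounded data implies the convergence of their empirical spectral measures. We give a short proof of this theorem, for general vertex conditions and edge potentials. It rests on one compactness argument for the resolvent equation, and uses neither scattering matrices nor complex analysis. The only uniform assumptions it needs are a lower bound on the edge lengths and a bound on the potentials.
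\end{abstract}

\maketitle

\section{Introduction}

The coarsest way to describe the spectrum of a large system is to count its eigenvalues and divide by its size. The resulting \emph{empirical spectral measure} (ESM) often has a limit. For Wigner matrices this is the semicircle law \cite{Wig}. For regular graphs with few short cycles it is the Kesten-McKay law \cite{Ke,Mc}, that is, the spectral measure of the regular tree at a vertex.

The second example illustrates a general principle. If finite graphs $G_N=(V_N,E_N)$ of bounded degree converge in the sense of Benjamini-Schramm \cite{BS,AL} to a random rooted graph $(G,o)$, then their adjacency matrices satisfy
\begin{equation}\label{e:discrete}
\frac{1}{|V_N|}\operatorname{Tr}\chi(\mathcal{A}_{G_N})\To \EE\,\langle \delta_o,\chi(\mathcal{A}_G)\delta_o\rangle
\end{equation}
for every continuous $\chi$; see \cite{ATV}. Anantharaman, Ingremeau, Sabri and Winn \cite{AISW} defined Benjamini-Schramm convergence for \emph{quantum graphs} and proved the analogue of \eqref{e:discrete}. We give a short proof of their theorem, under weaker hypotheses. The definitions are recalled in Sections~\ref{sec:QG} and~\ref{sec:BS}.

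\begin{main*}
Let $(\cQ_N)$ be finite quantum graphs with edge lengths uniformly bounded away from zero and uniformly bounded potentials. Suppose that they converge in the sense of Benjamini-Schramm to $\PP$. Then their empirical spectral measures $\mu_{\cQ_N}$ satisfy, for all $\chi\in C_c(\R)$,
\[
\lim_{N\to\infty}\int_\R\chi\,\dd\mu_{\cQ_N}
=\EE_\PP\big[\chi(H_\cQ)(\bx_0,\bx_0)\big]
=\lim_{\varepsilon\downarrow0}\frac1\pi\int_\R\chi(\lambda)\,\EE_\PP\big[\Im G_{\lambda+\ii\varepsilon}(\bx_0,\bx_0)\big]\,\dd\lambda\,.
\]
Here $H_\cQ$ is the Schr\"odinger operator of the random limit $(\cQ,\bx_0)$, and $G_z$ is its Green's kernel.
\end{main*}

To prove \eqref{e:discrete}, one reduces to polynomials $\chi$, for which $\langle \delta_o,\chi(\mathcal{A}_G)\delta_o\rangle$ is determined by a finite ball. On a quantum graph the operator is unbounded and the Dirac mass at the root is not in $L^2$, so this reduction is unavailable. The proof in \cite{AISW} encodes the Green's kernel by an evolution operator acting on oriented edges. Estimates on the vertex scattering matrices, and on the solutions along an edge, yield a Neumann series when $\Im z$ is large. The continuity in the rooted graph obtained in this way is extended to all non-real $z$ by Vitali's theorem. It is then transferred to $\chi(H_\cQ)$ and to the ESM by means of almost analytic extensions, the Herglotz representation and a trace formula for the resolvent.

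None of these steps appears below, because the Green's kernel never has to be computed. Suppose that rooted quantum graphs $\cQ_n$ converge to $\cQ$, and let $(H_{\cQ_n}-z)u^n=f^n$, where the $f^n$ are bounded in $L^2$ and converge weakly to $f$ on each edge. The $u^n$ are then bounded in $H^2$ on each edge, so a subsequence converges in $C^1$. Its limit is square integrable and satisfies the equation and the vertex conditions of $\cQ$, so it must be $(H_\cQ-z)^{-1}f$. Thus resolvents preserve weak convergence, and even turn it into convergence of the values at the root. The first property is stable under composition, hence holds for all functions in $C_0(\R)$ by the Stone-Weierstrass theorem. The second takes care of the Dirac mass.

The tools are classical. For discrete graphs of unbounded degree, Bordenave and Lelarge \cite{BL} obtain the limit of the ESM from the convergence of resolvents. Weak convergence and resolvent convergence in varying Hilbert spaces are familiar in spectral geometry and in homogenization \cite{KuSh,ZP}, and the Stone-Weierstrass step is modelled on \cite[Theorem VIII.20]{RS}. Our construction of the kernel of $\chi(H_\cQ)$ is the one of \cite[Lemmas 7.3 and A.1]{AISW}, which goes back to Simon \cite[\S B.7]{Sim}. Our contribution is the observation that weak convergence on each edge already controls these kernels on the diagonal (Section~\ref{sec:cont}). We know of no proof of the theorem in this generality other than that of \cite{AISW}. The closest later work is by Kov\'acs and Sikolya \cite{KoSi}, who also rescale the edges to a common interval, and prove that the heat semigroup depends continuously on the rooted graph under Kirchhoff conditions. For covers of large girth of a fixed graph, see also \cite[Theorem 1.6]{BrLe}.

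Section~\ref{sec:QG} fixes the notation and records the one estimate we need. Section~\ref{sec:BS} recalls the Benjamini-Schramm topology and states the results (Theorems~\ref{th:kernels} and~\ref{th:main}). The proofs occupy Sections~\ref{sec:kernels}--\ref{sec:ESM}, and rely on no statement from \cite{AISW}. Section~\ref{sec:exam} gives two examples concerning the hypotheses. For completeness, the appendix reproves two known facts: the self-adjointness of $H_\cQ$, and the existence of convergent subsequences.

\section{Quantum graphs}\label{sec:QG}

\subsection{Graphs and their data}
We follow the notation of \cite{AISW}. Let $(V,E)$ be a connected, simple, locally finite graph, and let $\cB$ be its set of oriented edges, or bonds. A bond $b$ has origin $o(b)$ and reverse $\hat b$, and a vertex $v$ has degree $d(v)$.

\begin{definition}
A \emph{quantum graph} $\cQ=(V,E,L,W,\beta,U)$ consists of such a graph together with
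\begin{itemize}
\item lengths $L_b=L_{\hat b}\in(0,\infty)$,
\item continuous potentials $W_b:[0,L_b]\to\R$ such that $W_{\hat b}(L_b-x)=W_b(x)$,
\item at each vertex $v$, a labelling $\beta^v(1),\dots,\beta^v(d(v))$ of the bonds with origin $v$, and a unitary matrix $U_v$ of size $d(v)$.
\end{itemize}
If $E$ is finite, we call $\cQ$ \emph{finite} and denote its total length by $\cL(\cQ)=\frac12\sum_{b\in\cB}L_b$.
\end{definition}

The metric graph $\cG$ is the disjoint union of the open edges, with Lebesgue measure. Its points are written $\bx=(b,x)$ with $0<x<L_b$, and $(\hat b,L_b-x)$ is the same point. A function on $\cG$ is thus a family $f=(f_b)_{b\in\cB}$ with $f_{\hat b}(L_b-x)=f_b(x)$, and continuity on $\cG$ imposes nothing at the vertices. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2(\cG)$. Scalar products are linear in the second variable. To compare edges of different lengths, we use the rescaled functions
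\[
\tilde f_b(s):=f_b(sL_b),\qquad s\in(0,1).
\]

Two constants $m,M>0$ are fixed throughout. Unless stated otherwise, operators are considered only on graphs satisfying the following assumption.

\begin{hyp}\label{hyp}
For every $b\in\cB$, we have $L_b\ge m$ and $\|W_b\|_\infty\le M$.
\end{hyp}

\subsection{The Schr\"odinger operator and its resolvent}
We use two standard facts about Sobolev spaces on an interval. The embedding $H^2(0,1)\subset C^1([0,1])$ is compact, and
\begin{equation}\label{e:sobolev}
\|u\|_\infty+\|u'\|_\infty\le c_m\big(\|u\|_{L^2(0,L)}+\|u''\|_{L^2(0,L)}\big)\qquad\text{for } u\in H^2(0,L),\ L\ge m.
\end{equation}
The constant depends only on $m$, since every point lies in a subinterval of length $m$.

Let $\mathscr H^0$ be the space of $f\in L^2(\cG)$ such that each $f_b$ lies in $H^2(0,L_b)$ and $f''\in L^2(\cG)$. For such $f$, put $F(v)=(f_{\beta^v(j)}(0))_{j}$ and $F'(v)=(f'_{\beta^v(j)}(0))_{j}$, two vectors of $\C^{d(v)}$. The operator $H_\cQ f=-f''+Wf$ is defined on the $f\in\mathscr H^0$ which satisfy
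\begin{equation}\label{e:vertex}
\ii(U_v-\id)F(v)+(U_v+\id)F'(v)=0\qquad\text{for all }v\in V.
\end{equation}
It is self-adjoint; see \cite{BK,LSV} or Lemma~\ref{lem:sa}.

For $z\in\C\setminus\R$, let $R_z=(H_\cQ-z)^{-1}$. If $u=R_zf$, then $\|u\|\le\|f\|/|\Im z|$ and $u''=(W-z)u-f$. Together with \eqref{e:sobolev}, this gives
\begin{equation}\label{e:basic}
\|u\|+\|u''\|+\sup_{\cG}|u|+\sup_{\cG}|u'|\le K_z\|f\|\,,
\end{equation}
where $K_z$ depends only on $z$, $m$ and $M$.

\section{Benjamini-Schramm convergence}\label{sec:BS}

\subsection{Convergence of graphs}
A \emph{rooted} quantum graph is a quantum graph with a marked pair $\bx_0=(b_0,x_0)$, where $0<x_0<L_{b_0}$. The distance between two rooted quantum graphs is defined in \cite[\S3.1]{AISW} as follows. Insert a vertex of degree two at each root, its two bonds being labelled according to the orientation of $b_0$. Consider the $r>0$ for which there is an isomorphism between the combinatorial balls of radius $\lfloor r\rfloor$ around these vertices, preserving centres and labels, under which the data $L_b$, $\tilde W_b$ (in the uniform norm) and $U_v$ differ by less than $1/r$. If $\alpha$ is the supremum of these $r$, the distance is $1/(1+\alpha)$. We denote by $\bQ_*$ the resulting metric space of isomorphism classes $[\cQ,\bx_0]$.

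We shall only need to know its convergent sequences. The convergence $[\cQ_n,\bx_n]\to[\cQ,\bx_0]$ means that the labelled combinatorial balls around the root bonds of $\cQ_n$ and $\cQ$ can be identified, up to radii tending to infinity, in such a way that $\bx_n=(b_0,x_n)$ and
\begin{equation}\label{e:conv}
x_n\to x_0,\qquad L^n_b\to L_b,\qquad \tilde W^n_b\to\tilde W_b\ \text{ uniformly},\qquad U^n_v\to U_v
\end{equation}
for every bond $b$ and vertex $v$ of $\cQ$.\footnote{On the root edge, the distance compares the potentials on each side of the root separately. This is equivalent to \eqref{e:conv}, because $x_n\to x_0$, $L^n_{b_0}\to L_{b_0}$ and $W_{b_0}$ is uniformly continuous.} Here $b$ and $v$ are regarded as belonging to $\cQ_n$ for all large $n$, and the superscript $n$ marks the data of $\cQ_n$. In particular, the classes which satisfy Hypothesis~\ref{hyp} form a closed subset $\bQ_*^{m,M}$ of $\bQ_*$.

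\begin{definition}
For a finite quantum graph $\cQ$, let
\[
\nu_\cQ=\frac1{2\cL(\cQ)}\sum_{b\in\cB}\int_0^{L_b}\delta_{[\cQ,(b,x)]}\,\dd x
\]
be the law of $\cQ$ with a uniformly distributed root. Finite quantum graphs $\cQ_N$ \emph{converge in the sense of Benjamini-Schramm} to a probability measure $\PP$ on $\bQ_*$ if $\nu_{\cQ_N}\to\PP$ weakly.
\end{definition}

If the $\cQ_N$ satisfy Hypothesis~\ref{hyp}, then $\PP(\bQ_*^{m,M})=1$ by the portmanteau theorem. By Tietze's extension theorem, it follows that
\begin{equation}\label{e:weak}
\int\Phi\,\dd\nu_{\cQ_N}\To\EE_\PP[\Phi]\qquad\text{for every bounded continuous }\Phi:\bQ_*^{m,M}\to\C.
\end{equation}

\subsection{Spectral theory}
A bounded operator $A$ on $L^2(\cG)$ has a \emph{continuous kernel} if there is a continuous function $A(\cdot,\cdot)$ on $\cG\times\cG$ such that $Ah=\int_\cG A(\cdot,\by)h(\by)\,\dd\by$ for all $h\in C_c(\cG)$. Such a function is unique, and represents the Schwartz kernel of $A$.

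\begin{theorem}\label{th:kernels}
Let $\chi\in C_c(\R)$ and $z\in\C\setminus\R$. Under Hypothesis~\ref{hyp}, the operators $\chi(H_\cQ)$ and $R_z$ have continuous kernels, the latter denoted by $G_z$. The maps
\[
\Phi_\chi:[\cQ,\bx_0]\mapsto\chi(H_\cQ)(\bx_0,\bx_0)\qquad\text{and}\qquad\mathbf G_z:[\cQ,\bx_0]\mapsto G_z(\bx_0,\bx_0)
\]
are continuous on $\bQ_*^{m,M}$, and $\Phi_\chi$ is bounded.
\end{theorem}

When $\cQ$ is finite, $R_z$ is compact by \eqref{e:basic} and the Arzel\`a-Ascoli theorem. So $H_\cQ$ has discrete spectrum $(\lambda_k)$, listed with multiplicity, and its empirical spectral measure is
\[
\mu_\cQ=\frac1{\cL(\cQ)}\sum_k\delta_{\lambda_k}\,.
\]

\begin{theorem}\label{th:main}
Suppose that finite quantum graphs $\cQ_N$ satisfy Hypothesis~\ref{hyp} and converge in the sense of Benjamini-Schramm to $\PP$. Then, for every $\chi\in C_c(\R)$,
\begin{equation}\label{e:main}
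\begin{aligned}
\lim_{N\to\infty}\int_\R\chi\,\dd\mu_{\cQ_N}
&=\int_{\bQ_*}\chi(H_\cQ)(\bx_0,\bx_0)\,\dd\PP[\cQ,\bx_0]\\
&=\lim_{\varepsilon\downarrow0}\frac1\pi\int_\R\chi(\lambda)\,\EE_\PP\big[\Im\mathbf G_{\lambda+\ii\varepsilon}\big]\,\dd\lambda\,.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
These statements contain Theorems 3.9, 3.11 and 3.12 of \cite{AISW}. In addition to Hypothesis~\ref{hyp}, that paper assumes uniform upper bounds on the degrees, the lengths, the Lipschitz constants of the $W_b$, and the Robin parts of the vertex conditions. Its space of rooted graphs is a metric subspace of ours, so weak convergence there implies weak convergence here. Its definition of $\mathscr H^0$ also requires $f'$ to be square integrable, which follows from \eqref{e:sobolev} when the lengths are bounded.
\end{remark}

\section{Construction of the kernels}\label{sec:kernels}

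In this section $\cQ$ is fixed and $H=H_\cQ$. By \eqref{e:basic} and the Riesz representation theorem, for each $\bx\in\cG$ there is a vector $g_\bx\in L^2(\cG)$ such that
\begin{equation}\label{e:g}
(R_\ii f)(\bx)=\langle g_\bx,f\rangle\qquad\text{for all }f\in L^2(\cG).
\end{equation}
The same estimate shows that $\|g_\bx\|\le K_\ii$ and $\|g_{(b,x)}-g_{(b,y)}\|\le K_\ii|x-y|$. Let $\sigma_\bx$ be the spectral measure of $H$ in the vector $g_\bx$, and put $\dd\mu_\bx(t)=(1+t^2)\,\dd\sigma_\bx(t)$. Then
\begin{equation}\label{e:mass}
\int_\R\frac{\dd\mu_\bx(t)}{1+t^2}=\|g_\bx\|^2\le K_\ii^2\,.
\end{equation}

\begin{lemma}\label{lem:kernel}
Let $\chi$ be a continuous function such that $\varphi(t)=(1+t^2)\chi(t)$ is bounded. Then $\chi(H)$ has a continuous kernel, and
\begin{equation}\label{e:kernel}
\chi(H)(\bx,\by)=\langle g_\bx,\varphi(H)g_\by\rangle\,,\qquad \chi(H)(\bx,\bx)=\int_\R\chi\,\dd\mu_\bx\,.
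\end{equation}
If $\cQ$ is finite and $\chi\in C_c(\R)$, then $\sum_k\chi(\lambda_k)=\int_\cG\chi(H)(\bx,\bx)\,\dd\bx$.
\end{lemma}

\begin{proof}
For $h\in C_c(\cG)$ we have $R_\ii^*h=\int_\cG h(\by)g_\by\,\dd\by$, since by \eqref{e:g} both sides have the same scalar product with any $f$. As $\chi(H)=R_\ii\varphi(H)R_\ii^*$, we get
\[
(\chi(H)h)(\bx)=\langle g_\bx,\varphi(H)R_\ii^*h\rangle=\int_\cG\langle g_\bx,\varphi(H)g_\by\rangle\,h(\by)\,\dd\by\,.
\]
This kernel is continuous because $\bx\mapsto g_\bx$ is, and its diagonal value is $\int\varphi\,\dd\sigma_\bx=\int\chi\,\dd\mu_\bx$.

If $\cQ$ is finite, let $(\psi_k)$ be an orthonormal basis with $H\psi_k=\lambda_k\psi_k$. By \eqref{e:g}, $\langle g_\bx,\psi_k\rangle=\psi_k(\bx)/(\lambda_k-\ii)$. Hence $\chi(H)(\bx,\bx)=\sum_k\chi(\lambda_k)|\psi_k(\bx)|^2$, and we integrate this finite sum over $\cG$.
\end{proof}

The next lemma gives a meaning to the last member of \eqref{e:main}. The first equality in \eqref{e:main} does not depend on it.

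\begin{lemma}\label{lem:green}
For $z\in\C\setminus\R$, the resolvent $R_z$ has a continuous kernel $G_z$, and
\begin{equation}\label{e:imG}
\Im G_z(\bx,\bx)=\int_\R\Im\frac1{t-z}\,\dd\mu_\bx(t)\,.
\end{equation}
\end{lemma}

\begin{proof}
We subtract the singularity. Given $\bx=(b,x)$, let $k_\bx$ be zero outside the edge $b$, and let
\[
k_\bx(b,y)=-\frac{|x-y|}2\cdot\frac{y^2(L_b-y)^2}{x^2(L_b-x)^2}\,.
\]
This function and its derivative vanish at both ends of the edge, and the derivative jumps by $-1$ at $x$. Let $\rho_\bx=-k_\bx''+(W-\bar z)k_\bx$, the derivatives being taken pointwise away from $\bx$. Then $\bx\mapsto\rho_\bx\in L^2(\cG)$ is continuous, by dominated convergence. For $u$ in the domain of $H$, integration by parts on $(0,x)$ and on $(x,L_b)$ gives
\[
\langle k_\bx,(H-z)u\rangle=u(\bx)+\langle\rho_\bx,u\rangle\,.
\]
With $u=R_zf$, this reads $(R_zf)(\bx)=\langle k_\bx-R_{\bar z}\rho_\bx,f\rangle$. So $R_z$ has the kernel
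\begin{equation}\label{e:green}
G_z(\bx,\by)=k_\bx(\by)-\overline{(R_{\bar z}\rho_\bx)(\by)}\,,
\end{equation}
which is jointly continuous by \eqref{e:basic}.

Now let $\chi(t)=\Im\frac1{t-z}$. The operator $\chi(H)=\frac1{2\ii}(R_z-R_z^*)$ has the continuous kernel $\frac1{2\ii}\big(G_z(\bx,\by)-\overline{G_z(\by,\bx)}\big)$. By uniqueness, this is the kernel given by Lemma~\ref{lem:kernel}. Taking $\by=\bx$ yields \eqref{e:imG}.
\end{proof}

\section{Continuity in the rooted graph}\label{sec:cont}

Let $[\cQ_n,\bx_n]\to[\cQ,\bx_0]$ in $\bQ_*^{m,M}$, with identifications chosen as in \eqref{e:conv}. We write $\cG_n$, $H_n$, $R_z^n$ for the objects attached to $\cQ_n$, and $\cG$, $H$, $R_z$ for those attached to $\cQ$.

\begin{definition}
Let $f^n\in L^2(\cG_n)$ and $f\in L^2(\cG)$. We write $f^n\wto f$ if $\sup_n\|f^n\|<\infty$ and, for every bond $b$ of $\cQ$, $\tilde f^n_b\to\tilde f_b$ weakly in $L^2(0,1)$.
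\end{definition}

The following proposition is the heart of the argument.

\begin{proposition}\label{prop:key}
Let $z\in\C\setminus\R$. If $f^n\wto f$, then
\[
R^n_zf^n\wto R_zf\qquad\text{and}\qquad(R^n_zf^n)(\bx_n)\To(R_zf)(\bx_0)\,.
\]
\end{proposition}

\begin{proof}
Put $u^n=R^n_zf^n$ and $u=R_zf$. By \eqref{e:basic}, the norms $\|u^n\|$ are bounded, and for each $b$ the sequence $(\tilde u^n_b)$ is bounded in $H^2(0,1)$. Since $x_n/L^n_{b_0}\to x_0/L_{b_0}$, both claims follow if we show that $\tilde u^n_b\to\tilde u_b$ uniformly for each $b$.

From any subsequence, a diagonal extraction yields a further one along which every $\tilde u^n_b$ converges weakly in $H^2(0,1)$, hence strongly in $C^1([0,1])$. The limits are the rescaled components $\tilde w_b$ of a function $w$ on $\cG$, which has three properties.
\begin{enumerate}[\rm (i)]
\item On each edge, $-w''+(W-z)w=f$. Indeed, by \eqref{e:conv} we may take weak limits in
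\[
-(L^n_b)^{-2}(\tilde u^n_b)''+(\tilde W^n_b-z)\tilde u^n_b=\tilde f^n_b\,.
\]
\item At each vertex $v$, the function $w$ satisfies \eqref{e:vertex}. Indeed, the condition satisfied by $u^n$ at $v$ involves only $U^n_v$ and the finitely many numbers $\tilde u^n_b(0)$ and $(\tilde u^n_b)'(0)/L^n_b$ with $o(b)=v$, and all of these converge.
\item We have $\|w\|\le\sup_n\|u^n\|<\infty$, by Fatou's lemma for the sum over edges. By (i), $w''\in L^2(\cG)$ as well.
\end{enumerate}
So $w$ lies in the domain of $H$ and $(H-z)w=f$, which means that $w=u$. Since the initial subsequence was arbitrary, the whole sequence converges.
\end{proof}

\begin{corollary}\label{cor:calculus}
Let $\varphi\in C_0(\R)$. If $f^n\wto f$, then $\varphi(H_n)f^n\wto\varphi(H)f$.
\end{corollary}

\begin{proof}
Let $\mathscr A$ be the set of $\varphi\in C_0(\R)$ for which this holds whenever $f^n\wto f$. It is a vector space, and it is stable under products, as one sees by applying the two factors in turn. It is closed in the uniform norm, because $\|\varphi(H_n)\|\le\|\varphi\|_\infty$ for all $n$, and likewise for $H$. By Proposition~\ref{prop:key}, it contains the functions $(t\pm\ii)^{-1}$. These are conjugate to each other, separate points and vanish nowhere, so $\mathscr A=C_0(\R)$ by the Stone-Weierstrass theorem.
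\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernels}]
The kernels were constructed in Section~\ref{sec:kernels}. Put $\varphi(t)=(1+t^2)\chi(t)$. Then $|\Phi_\chi|\le K_\ii^2\|\varphi\|_\infty$ by \eqref{e:kernel}.

Let $g^n\in L^2(\cG_n)$ and $g\in L^2(\cG)$ be the vectors \eqref{e:g} attached to the roots $\bx_n$ and $\bx_0$. For $z=\ii$, the second claim of Proposition~\ref{prop:key} says that
\begin{equation}\label{e:pairing}
f^n\wto f\quad\Longrightarrow\quad\langle g^n,f^n\rangle\To\langle g,f\rangle\,.
\end{equation}
We use this twice. First fix a bond $b$ and $h\in L^2(0,1)$, and let $f^n$ and $f$ be supported on the edge $b$, with $\tilde f^n_b=\tilde f_b=h$. Then \eqref{e:pairing} gives
\[
L^n_b\,\langle\tilde g^n_b,h\rangle_{L^2(0,1)}\To L_b\,\langle\tilde g_b,h\rangle_{L^2(0,1)}\,.
\]
As $L^n_b\to L_b$ and $\|g^n\|\le K_\ii$, we conclude that $g^n\wto g$. By Corollary~\ref{cor:calculus}, $\varphi(H_n)g^n\wto\varphi(H)g$, and a second application of \eqref{e:pairing} yields
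\[
\chi(H_n)(\bx_n,\bx_n)=\langle g^n,\varphi(H_n)g^n\rangle\To\langle g,\varphi(H)g\rangle=\chi(H)(\bx_0,\bx_0)\,.
\]
Thus $\Phi_\chi$ is continuous.

The continuity of $\mathbf G_z$ is not needed for Theorem~\ref{th:main}, but it follows at once. Consider the functions $\rho_{\bx_n}$ on $\cG_n$ from the proof of Lemma~\ref{lem:green}. They are supported on the root edge and, after rescaling, they converge boundedly and almost everywhere to $\rho_{\bx_0}$, by \eqref{e:conv}. So $\rho_{\bx_n}\wto\rho_{\bx_0}$. By \eqref{e:green} we have $G_z(\bx_0,\bx_0)=-\overline{(R_{\bar z}\rho_{\bx_0})(\bx_0)}$, and likewise on $\cQ_n$. Proposition~\ref{prop:key} now gives the result.
\end{proof}

\section{Convergence of empirical measures}\label{sec:ESM}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:kernel}, Theorem~\ref{th:kernels} and \eqref{e:weak},
\[
\int_\R\chi\,\dd\mu_{\cQ_N}=\frac1{\cL(\cQ_N)}\int_{\cG_N}\chi(H_{\cQ_N})(\bx,\bx)\,\dd\bx=\int\Phi_\chi\,\dd\nu_{\cQ_N}\To\EE_\PP[\Phi_\chi]\,.
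\]
This is the first equality in \eqref{e:main}.

The second is a Stieltjes inversion. By \eqref{e:kernel}, $\psi\mapsto\EE_\PP[\Phi_\psi]$ is a positive linear functional on $C_c(\R)$. So there is a Radon measure $\bar\mu$ such that
\[
\int_\R\psi\,\dd\bar\mu=\EE_\PP\Big[\int_\R\psi\,\dd\mu_{\bx_0}\Big]
\]
for all $\psi\in C_c(\R)$, and hence, by monotone convergence, for all continuous $\psi\ge0$. Let $P_\varepsilon(t)=\frac1\pi\frac{\varepsilon}{t^2+\varepsilon^2}$ be the Poisson kernel. From \eqref{e:mass} and \eqref{e:imG} we obtain
\[
\int_\R\frac{\dd\bar\mu(t)}{1+t^2}\le K_\ii^2\,,\qquad\frac1\pi\,\EE_\PP\big[\Im\mathbf G_{\lambda+\ii\varepsilon}\big]=\int_\R P_\varepsilon(t-\lambda)\,\dd\bar\mu(t)\,.
\]
Suppose that $\supp\chi\subset[-a,a]$ and $\varepsilon\le1$. Then $(P_\varepsilon*|\chi|)(t)$ is at most $\|\chi\|_\infty$ for all $t$, and at most $\|\chi\|_{L^1}(|t|-a)^{-2}$ for $|t|>a$. It is therefore bounded by a multiple of $(1+t^2)^{-1}$, independently of $\varepsilon$. Since $P_\varepsilon*\chi\to\chi$ pointwise, Fubini's theorem and dominated convergence give
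\[
\frac1\pi\int_\R\chi(\lambda)\,\EE_\PP\big[\Im\mathbf G_{\lambda+\ii\varepsilon}\big]\,\dd\lambda=\int_\R P_\varepsilon*\chi\,\dd\bar\mu\ \underset{\varepsilon\downarrow0}{\To}\ \int_\R\chi\,\dd\bar\mu=\EE_\PP[\Phi_\chi]\,.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:exam}

In both examples $W=0$, and the two bonds at each vertex of degree two are labelled according to a fixed direction of travel.

\subsection{Unbounded couplings}
Let $\cQ_N$ be a cycle with $N$ edges of length $1$. At each vertex, impose continuity and $\sum_{o(b)=v}f_b'(0)=\alpha_Nf(v)$, where $\alpha_N\to-\infty$. The Robin parts are unbounded and the bottom of the spectrum tends to $-\infty$, so the theorem of \cite{AISW} does not apply. However,
\[
U_v=\frac2{2-\ii\alpha_N}\begin{pmatrix}1&1\\1&1\end{pmatrix}-\id\To-\id\,,
\]
so $\cQ_N$ converges to the equilateral graph $\Z$ with Dirichlet conditions. Theorem~\ref{th:main} shows that $\mu_{\cQ_N}\to\sum_{k\ge1}\delta_{k^2\pi^2}$ vaguely.

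\subsection{Short edges}
The lower bound on the lengths cannot be dropped. Let $\cQ_N$ be a path made of $N$ edges of length $1$ followed by $N$ edges of length $1/N$, with the Neumann conditions $U_v=\id$. The short edges carry a vanishing fraction of the total length. So $\cQ_N$ converges to the equilateral graph $\Z$ with Neumann conditions, for which $\bar\mu=\sum_{k\ge0}\delta_{k^2\pi^2}$. But each of the $2N$ edges contributes the eigenvalue $0$, and $\mu_{\cQ_N}\to\bar\mu+\delta_0$.

\appendix

\section{Self-adjointness and compactness}\label{sec:app}

The first lemma is a case of the results of Lenz, Schubert and Veseli\'c \cite[\S2]{LSV}. The proof is the usual one.

\begin{lemma}\label{lem:sa}
Under Hypothesis~\ref{hyp}, the operator $H_\cQ$ is self-adjoint.
\end{lemma}

\begin{proof}
For $f\in\mathscr H^0$, put $\tau f=-f''+Wf$ and $f_\pm(v)=F(v)\pm\ii F'(v)$. Condition \eqref{e:vertex} then reads $f_+(v)=U_vf_-(v)$. By \eqref{e:sobolev}, these boundary values are square summable over $V$. Integration by parts therefore gives, for $f,h\in\mathscr H^0$,
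\begin{equation}\label{e:parts}
\langle\tau f,h\rangle-\langle f,\tau h\rangle=\frac\ii2\sum_{v\in V}\Big(\langle f_+(v),h_+(v)\rangle-\langle f_-(v),h_-(v)\rangle\Big).
\end{equation}
As the $U_v$ are unitary, $H_\cQ$ is symmetric. Now let $h$ be in the domain of $H_\cQ^*$. Testing against $C_c^\infty(\cG)$ shows that $\tau h=H_\cQ^*h$ as distributions on each edge, so $h\in\mathscr H^0$. Given $v\in V$ and $\xi\in\C^{d(v)}$, choose $f\in\mathscr H^0$ supported near $v$, with $f_-(v)=\xi$ and $f_+(v)=U_v\xi$. This $f$ is in the domain of $H_\cQ$, so \eqref{e:parts} gives $\langle U_v\xi,h_+(v)\rangle=\langle\xi,h_-(v)\rangle$. Hence $h_+(v)=U_vh_-(v)$, and $h$ is in the domain of $H_\cQ$.
\end{proof}

The second lemma is not used above. It shows that convergent sequences abound, and is due, with its proof, to \cite[Corollary 3.7]{AISW}.

\begin{lemma}
Let $(\cQ_N)$ be finite quantum graphs satisfying Hypothesis~\ref{hyp}. Assume also that the degrees, the lengths and the Lipschitz constants of the $W_b$ are uniformly bounded. Then a subsequence converges in the sense of Benjamini-Schramm.
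\end{lemma}

\begin{proof}
For $\delta>0$, let $\mathbf K_\delta\subset\bQ_*$ consist of the classes which obey these bounds and have $\delta\le x_0\le L_{b_0}-\delta$. Take a sequence in $\mathbf K_\delta$. There are finitely many labelled balls of a given radius, so after a diagonal extraction the ball of each radius is eventually constant. These balls are nested and define a labelled graph. A second diagonal extraction gives \eqref{e:conv}, by the compactness of intervals and of unitary groups, and by the Arzel\`a-Ascoli theorem. The bounds pass to the limit, so $\mathbf K_\delta$ is compact. Since $\nu_{\cQ_N}(\mathbf K_\delta)\ge1-2\delta/m$, the sequence $(\nu_{\cQ_N})$ is tight, and Prokhorov's theorem applies.
\end{proof}

The bound $M$ on the Robin parts assumed in \cite{AISW} is also inherited by the limit, since it says that the eigenvalues of each $U_v$ lie in the closed set $\{-1\}\cup\{\mathrm e^{\ii\theta}:|\theta|\le2\arctan M\}$.

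\end{document}
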